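\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=2cm,right=2cm,left=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cEA}{\mathcal{C}^{\mathrm{EA}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\title{\bfseries Degraded Broadcast Channels:\\ Maximal Entanglement Advantage and Uncomputability}
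\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study classical broadcast channels whose sender and receivers share quantum entanglement. Fawzi and Ferm\'e proved in~\cite{FF} that even non-signaling assistance leaves the capacity region of a deterministic broadcast channel unchanged, and they pointed to degraded and semi-deterministic channels as the next classes to understand. The non-signaling case has since been settled by Yao and Jafar~\cite{YJns}, but the effect of entanglement on these classes has remained unknown.

We show that this effect is as large as it could be. First, two ebits per use beat superposition coding on an explicit physically degraded channel with $24$ inputs. Next, for every $K$ and $\varepsilon$, we construct a physically degraded $K$-receiver channel on which no unassisted code improves on time division by more than a factor $1+\varepsilon$, while with entanglement all receivers simultaneously obtain a fraction $1-\varepsilon$ of their point-to-point capacities, in one channel use and without error. Finally, it is undecidable which of these two extremes the entanglement-assisted region of a degraded channel is close to. Hence no algorithm, whatever its running time, approximates this region with a better ratio than the trivial $1/K$. For $K=2$, the last two results also hold for semi-deterministic channels.
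\end{abstract}

\section{Introduction}
In a broadcast channel, one sender addresses independent messages to several receivers through a common input~\cite{Cover}. The best understood case is the degraded one, in which each receiver sees a noisy version of the output of the previous receiver. Bergmans~\cite{Bergmans} and Gallager~\cite{Gallager} showed that superposition coding is then optimal, so that the capacity region has a computable single-letter formula. Semi-deterministic channels also have such a formula~\cite{GP}.

These theorems assume that the parties share nothing stronger than classical randomness. For a single receiver the assumption is harmless, since neither entanglement~\cite{BSST} nor non-signaling correlations~\cite{Matthews} increase the capacity. Entanglement does help on interference channels~\cite{QS}, on multiple-access channels~\cite{LALS}, and on channels whose state is known causally to the sender~\cite{YJstate}. For broadcast channels, the known results about entanglement are negative. It is useless when only the receivers share it~\cite{PDB}, and it is useless on deterministic channels, where Fawzi and Ferm\'e~\cite{FF} ruled out any non-signaling advantage. Yao and Jafar showed that non-signaling correlations can multiply the rates of a $K$-receiver channel by nearly $K$~\cite{YJdof}, and then identified the non-signaling assisted region with Sato's outer bound~\cite{YJns}. Their codes use general non-signaling boxes, which need not have a quantum realization. They observe in~\cite{YJmac} that no capacity gain from entanglement had been found for a classical broadcast channel, and we know of no published example since.

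There is also an algorithmic side to the problem. The result of~\cite{FF} comes from an approximation algorithm, and its authors suggested that the same link between approximability and assistance might extend to degraded and semi-deterministic channels. For these classes, the unassisted and the non-signaling assisted regions are both computable, and the entanglement-assisted region lies between them. Three questions follow. Can entanglement beat superposition coding on a degraded channel? If so, by how much? Is there a formula, or at least an approximation algorithm, for the resulting region?

\paragraph{Contributions}
We answer all three. As a first result, we give a physically degraded channel with $24$ inputs, built from the magic square, whose capacity region is enlarged by two ebits per use. When the sum rate is maximal, the weak receiver gets at most $5/18$ of a bit without assistance and $1/2$ with it; see Theorem~\ref{thm:small}.

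Our main result, Theorem~\ref{thm:main}, turns any two-player projection game into a degraded $K$-receiver channel. If the game has a perfect entangled strategy, then all receivers can work almost at their point-to-point capacities at the same time. If the players must lose with some fixed probability, however small, then time division is almost optimal. This second statement holds for unassisted codes when the players are classical, and for entanglement-assisted codes when they are entangled. The magic square game then gives a gain approaching $K$, which is the most that any non-signaling resource can give on any broadcast channel; see Corollary~\ref{cor:gain}.

On the hardness side, we combine the main result with $\mathrm{MIP}^*=\mathrm{RE}$~\cite{JNVWY}. It is undecidable whether entanglement multiplies the rates of a given degraded channel by nearly $K$ or by at most $1+\varepsilon$; see Theorem~\ref{thm:hard}. Thus the Bergmans--Gallager theorem has no computable counterpart with entanglement, even an approximate one. The closest earlier result we know is in~\cite{LALS}, where it is shown undecidable whether finite-dimensional entanglement attains one particular rate pair of a multiple-access channel exactly.

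Encoding a nonlocal game in a channel is an idea of~\cite{QS,LALS}, also used in~\cite{YJstate}. Treating the signal meant for one receiver as a channel state for another goes back to~\cite{GP}. The difficulty here is that the channel must hand each receiver a question correlated with the sender's, and this correlation can itself carry classical messages. We make its contribution negligible by letting one short question serve a very large number of copies of the game. These copies are indexed by all functions of the state, in the manner of the long code~\cite{BGS}. The analysis also uses the method of removing correlations by conditioning~\cite{RT,BH}.

\paragraph{Organization}
Section~\ref{sec:prelim} contains definitions and tools. Section~\ref{sec:small} treats the small example. In Section~\ref{sec:main}, we construct the channel associated with a game as a stack of layers, and reduce the main theorem to an entropy inequality for one layer. That inequality is proved in Section~\ref{sec:layer}. Section~\ref{sec:hard} derives the hardness results.

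\section{Preliminaries}\label{sec:prelim}
\subsection{Broadcast Channels}
A $K$-receiver broadcast channel is a conditional distribution $W(y_1\ldots y_K|x)$ on finite alphabets. We call it \emph{degraded} if $X\to Y_1\to\cdots\to Y_K$ is a Markov chain, so that the word always means physically degraded. For $K=2$, it is \emph{semi-deterministic} if $Y_1$ is a function of $X$. We write $C_k$ for the capacity of the point-to-point channel from $X$ to $Y_k$, and assume $C_k>0$. Logarithms are in base $2$, $h_2$ is the binary entropy, and $[m]:=\{1,\ldots,m\}$.

\subsection{Capacity Regions}
\begin{definition}[Entanglement-Assisted Capacity Region]
In an entanglement-assisted code of length $n$, the sender and the $K$ receivers share a quantum state of arbitrary finite dimension. The messages $M_k\in[\lceil 2^{nR_k}\rceil]$ are independent and uniform. The sender obtains the input $X^n$ by a measurement of her share that depends on the messages. Receiver $k$ guesses $M_k$ by a measurement of its share that depends on $Y_k^n$. The region $\cEA(W)$ is the closure of the set of tuples $(R_1,\ldots,R_K)$ for which the probability that all guesses are right can be made to tend to $1$.
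\end{definition}

The unassisted region $\cC(W)$ is obtained by removing the shared state, and $\cC^{\mathrm{NS}}(W)$ by replacing it with a non-signaling box. We compare them with the time-division simplex and the box:
\[ \cT(W):=\Big\{R\in\mathbb{R}_+^K:\ \sum_k R_k/C_k\le 1\Big\}\ ,\qquad \cB(W):=\prod_k[0,C_k]\ . \]
Since non-signaling assistance does not increase $C_k$~\cite{Matthews}, every channel satisfies:
\begin{equation}\label{eq:chain}
\cT(W)\subseteq\cC(W)\subseteq\cEA(W)\subseteq\cC^{\mathrm{NS}}(W)\subseteq\cB(W)\subseteq K\cdot\cT(W)\ .
\end{equation}

\begin{proposition}[\cite{Bergmans,Gallager}]\label{prop:BG}
For a degraded two-receiver channel, a nonnegative pair $(R_1,R_2)$ lies in $\cC(W)$ if and only if $R_1\le I(X;Y_1|U)$ and $R_2\le I(U;Y_2)$ for some Markov chain $U\to X\to Y_1\to Y_2$ with $U$ finite.
\end{proposition}

\subsection{Projection Games}
\begin{definition}
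A projection game $G$ has finite question sets $E$ for Alice and $V$ for Bob, and a relation $e\sim v$ in which every question has a neighbor. It has nonempty finite answer sets $A_e$ and $B$, and maps $\pi_{e,v}:A_e\to B$ for $e\sim v$. The answers $(a,b)$ win on the pair $e\sim v$ if $b=\pi_{e,v}(a)$.

A strategy is \emph{perfect} if it always wins. The game has \emph{classical gap} $\gamma$ if every strategy using shared randomness loses on some pair $e\sim v$ with probability at least $\gamma$. It has \emph{entangled gap} $\gamma$ if this holds for every entangled strategy. Entangled strategies are always finite-dimensional.
\end{definition}

In the magic square game~\cite{Mermin,Peres}, $V$ is the set of cells of a $3\times3$ grid and $E$ is the set of its six lines (rows and columns). The set $A_e$ consists of the assignments of bits to the cells of $e$ with even parity, or with odd parity if $e$ is the last column, and $\pi_{e,v}(a)=a_v$. No assignment of the whole grid is valid on all lines, so the game has classical gap $1/18$. Now attach to the cells the two-qubit Pauli observables:
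\[ (O_v)_{v\in V}=\begin{pmatrix}\mathsf{IZ}&\mathsf{ZI}&\mathsf{ZZ}\\ \mathsf{XI}&\mathsf{IX}&\mathsf{XX}\\ \mathsf{XZ}&\mathsf{ZX}&\mathsf{YY}\end{pmatrix}\ . \]
They are real, they commute along each line, and their product along a line is $\id$, except on the last column where it is $-\id$. Measuring them on two shared ebits is a perfect strategy.

\subsection{Quantum Side Information}
We use freely the chain rule, strong subadditivity, data processing and Fano's inequality. We also need two facts about guessing. A classical variable $b$ can be guessed from a quantum system $F$ with probability at least $2^{-H(b|F)}$~\cite{KRS,TCR}. Moreover, for operators $0\le T\le\id$ and $T'\ge0$, the Hayashi--Nagaoka inequality~\cite{HN} states that:
\begin{equation}\label{eq:HN}
\id-(T+T')^{-1/2}\,T\,(T+T')^{-1/2}\le 2(\id-T)+4T'\ .
\end{equation}
Inverses are taken on supports.

\begin{definition}
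An \emph{ensemble} on a finite set $\cX$ is a family $\rho=(\rho_x)_{x\in\cX}$ of positive semidefinite operators on a finite-dimensional system $F$. Its \emph{mass} is $|\rho|:=\sum_x\tr\rho_x$. An ensemble of mass $1$ is a \emph{state} of a classical variable $X$ together with $F$. We put $\rho_F:=\sum_x\rho_x$ and, for a function $\varphi$ on $\cX$, $\rho^\varphi_y:=\sum_{x:\varphi(x)=y}\rho_x$.
\begin{enumerate}
\item $\varphi$ is \emph{$\beta$-hidden} in $\rho$ if there is $\sigma\ge0$ with $\tr\sigma\le\beta$ and $\rho^\varphi_y\le\sigma$ for all $y$.
\item For real $N\ge1$, an \emph{$N$-list test} for $\varphi$ is a family $0\le T_y\le\id$ with $\sum_yT_y\le N\id$. Its \emph{acceptance} on $\rho$ is $\sum_y\tr\rho^\varphi_yT_y$.
\item $\Lambda_N(\varphi)$ is the largest acceptance of an $N$-list test for $\varphi$, on the ensemble under discussion.
\end{enumerate}
\end{definition}

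One should think of $\Lambda_N(\varphi)$ as the probability that $F$ narrows $\varphi(X)$ down to $N$ candidates. If $\varphi$ is $\beta$-hidden, then $\Lambda_N(\varphi)\le N\beta$.

\begin{rk}
Every statement about ensembles below also has a \emph{classical reading}, in which all ensembles and tests, in hypotheses and conclusions alike, are diagonal in a fixed basis. The proofs are unchanged. Optimizers can be replaced by their diagonal parts, and every operator on $F$ that we build from them is then diagonal.
\end{rk}

The first tool splits a state into a part where $\varphi$ is hidden and a part where it is known. It is close to the smoothing argument of~\cite{DR}.

\begin{proposition}\label{prop:split}
Let $0\le T_x\le\id$ for $x\in\cX$, and $\zeta\in(0,1]$. Suppose that $\sum_x\tr\omega_xT_x\le\zeta$ for every ensemble $\omega$ of mass at most $1$ in which $\varphi$ is $\frac1N$-hidden. Then every state $\rho$ satisfies:
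\[ \sum_x\tr\rho_xT_x\le\Lambda_N(\varphi)+8\sqrt\zeta\ . \]
\end{proposition}
\begin{proof}
The program defining $\Lambda:=\Lambda_N(\varphi)\le1$ is strictly feasible. By semidefinite duality, there are $\sigma,\Delta_y\ge0$ with $\rho_y^\varphi\le\sigma+\Delta_y$ and $N\tr\sigma+\sum_y\tr\Delta_y=\Lambda$. For $y=\varphi(x)$, write $\sqrt{\rho_x}=\psi_x+\chi_x$ with:
\[ \psi_x:=\sigma(\sigma+\Delta_y)^{-1}\sqrt{\rho_x}\ ,\qquad \chi_x:=\Delta_y(\sigma+\Delta_y)^{-1}\sqrt{\rho_x}\ . \]
Summing over the $x$ with $\varphi(x)=y$ gives $\sum\psi_x\psi_x^\dagger\le\sigma(\sigma+\Delta_y)^{-1}\sigma\le\sigma$, and likewise $\sum\chi_x\chi_x^\dagger\le\Delta_y$. Hence $\sum_{x}\|\chi_x\|_2^2\le\Lambda$, and so $\sum_{x}\|\psi_x\|_2^2\le4$. The hypothesis therefore applies to $\omega_x:=\psi_x\psi_x^\dagger/4$. By the triangle inequality:
\[ \sum_x\tr\rho_xT_x=\sum_x\big\|\sqrt{T_x}(\psi_x+\chi_x)\big\|_2^2\le\big(2\sqrt\zeta+\sqrt\Lambda\big)^2\le\Lambda+8\sqrt\zeta\ . \qedhere\]
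\end{proof}

The second tool compares list tests with entropy.

\begin{proposition}\label{prop:entropy}
Let $\varphi$ take its values in a set of size $2^J$. For every state, every $1\le N\le2^J$ and every $\zeta\in(0,1]$:
\[ J\Lambda_N(\varphi)-\log N-1\ \le\ J-H(\varphi(X)|F)\ \le\ J\big(\Lambda_N(\varphi)+2\sqrt\zeta\big)+\log\frac{2^J}{\zeta N}+2\ . \]
\end{proposition}
\begin{proof}
The middle term is $D(\hat\rho\|\tau)$, where $\hat\rho:=\sum_y|y\rangle\langle y|\otimes\rho_y^\varphi$ and $\tau:=2^{-J}\id\otimes\rho_F$. An optimal list test accepts $\hat\rho$ with probability $\Lambda_N(\varphi)$ and $\tau$ with probability at most $N2^{-J}$. Data processing gives the lower bound.

For the upper bound, we use Frenkel's formula~\cite{Frenkel} in the form of~\cite[Corollary 2.3]{HT}:
\[ D(\hat\rho\|\tau)=\frac1{\ln2}\int_1^\infty\Big(\frac{\tr(\hat\rho-r\tau)_+}{r}+\frac{\tr(\tau-r\hat\rho)_+}{r^2}\Big)\,dr\ . \]
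Both numerators are at most $1$. The first is nonincreasing in $r$ and vanishes for $r\ge2^J$. With $\Gamma:=2^J/(\zeta N)$, we get $D(\hat\rho\|\tau)\le\log\Gamma+J\tr(\hat\rho-\Gamma\tau)_++2$.

Let $\Pi_y$ project onto the positive part of $\rho_y^\varphi-\rho_F/(\zeta N)$, and let $\alpha:=\sum_y\tr\rho_y^\varphi\Pi_y\le1$. Then $\tr(\hat\rho-\Gamma\tau)_+\le\alpha$ and $\sum_y\tr\rho_F\Pi_y\le\zeta N$. Let $\Pi$ be the spectral projector of $\sum_y\Pi_y$ on $[0,N]$. Markov's inequality gives $\tr\rho_F(\id-\Pi)\le\zeta$. The family $(\Pi\,\Pi_y\Pi)_y$ is an $N$-list test, so the triangle inequality yields $\sqrt\alpha\le\sqrt{\Lambda_N(\varphi)}+\sqrt\zeta$. As $\alpha\le1$, this implies $\alpha\le\Lambda_N(\varphi)+2\sqrt\zeta$.
\end{proof}

The last tool is the computation behind the leftover hash lemma~\cite{Renner}.

\begin{proposition}\label{prop:hash}
Let $(\omega_i)$ have mass at most $1$, with $\omega_i\le\sigma$ for all $i$ and $\tr\sigma\le\beta$. Let $\xi_i$ be Bernoulli variables of mean $p$ whose pairwise covariances are nonpositive. Then $\Ex\big\|\sum_i(\xi_i-p)\omega_i\big\|_1\le\sqrt\beta$.
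\end{proposition}
\begin{proof}
Put $\tilde\omega_i:=\sigma^{-1/4}\omega_i\sigma^{-1/4}$. By H\"older's inequality, the trace norm is at most $\sqrt\beta\,\|\sum_i(\xi_i-p)\tilde\omega_i\|_2$. Since $\tr\tilde\omega_i\tilde\omega_{i'}\ge0$, the expected square of the last norm is at most $\sum_i\tr\tilde\omega_i^2\le\sum_i\tr\omega_i\le1$.
\end{proof}

\section{Entanglement Assistance on a Small Degraded Channel}\label{sec:small}
The channel $W_{\mathrm{MS}}$ takes as input a line $e$ of the magic square and a valid assignment $a\in A_e$. It draws a uniform cell $v$ of $e$. With probability $1/2$ it sets $Y_2:=(v,a_v)$, and otherwise it sets $Y_2$ to an erasure symbol. The first output is $Y_1:=(e,Y_2)$. This channel is degraded and has $24$ inputs. Since $I(X;Y_1)=H(e)+\frac12H(a_v|e,v)$, we have $C_1=\log6+\frac12$.

\begin{theorem}\label{thm:small}
The pair $(\log6,\frac12)$ belongs to $\cEA(W_{\mathrm{MS}})$. Every pair in $\cC(W_{\mathrm{MS}})$ with the same sum rate has $R_2\le\frac5{18}$. In particular, $\cC(W_{\mathrm{MS}})\subsetneq\cEA(W_{\mathrm{MS}})$.
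\end{theorem}
\begin{proof}
In the assisted code, the first message is a uniform sequence of $n$ lines, which receiver $1$ reads from its output. The second message is encoded as a sequence of two-qubit Pauli operators. For each channel use, the sender shares two ebits with receiver $2$. She applies the current Pauli operator $P$ to her qubits, measures the observables of the current line $e$ to obtain $a$, and sends $(e,a)$. If its output is not erased, receiver $2$ measures $O_v$ and obtains a bit $b$. Then $a_v\oplus b=1$ exactly when $P$ anticommutes with $O_v$. Since the lines are independent and uniform, this defines a memoryless channel with input $P$. Half of the $16$ Pauli operators anticommute with $O_v$, so a uniform $P$ gives mutual information $\frac12$. Shannon's theorem proves the first claim.

For an unassisted pair, Proposition~\ref{prop:BG} gives:
\[ R_1+R_2\le I(X;Y_1)-I(U;e|Y_2)=I(X;Y_1)-\tfrac12I(U;e)-\tfrac12I(U;e|v,a_v)\ . \]
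Suppose that $R_1+R_2=C_1$. Then $e$ is uniform, $a_v$ is uniform given $(e,v)$, and both subtracted terms vanish. Thus $U$ is independent of $(e,v)$, so $R_2\le\frac12(1-H(a_v|v,U))$. Also, given $(U,v,a_v)$, the line $e$ is uniform among the two lines through $v$. Hence, given $U=u$, the bit $a_v$ has the same law on both of these lines.

Fix $u$. Let $\alpha_v$ be a most likely value of $a_v$, and let $r_v\le\frac12$ be the probability of the other value. The assignment $\alpha$ is invalid on some line $e_0$, so $\sum_{v\in e_0}r_v\ge1$. For $v\in e_0$, let $\{v,v',v''\}$ be the other line through $v$. If $\alpha$ is valid on it, a deviation from $\alpha$ at $v$ forces one at $v'$ or $v''$, so $r_{v'}+r_{v''}\ge r_v$. If it is not, then $r_{v'}+r_{v''}\ge1-r_v\ge r_v$. These three lines partition the grid, so $\sum_vr_v\ge2$. As $h_2(r)\ge2r$ on $[0,\frac12]$, we get $H(a_v|v,U)\ge\frac49$ and $R_2\le\frac5{18}$.
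\end{proof}

\section{Degraded Channels from Projection Games}\label{sec:main}
In the example above, entanglement lets the weak receiver decode while the strong receiver's message varies freely. We now push this effect to its limit.

\begin{theorem}\label{thm:main}
Given a projection game $G$, an integer $K\ge2$ and rationals $\gamma,\varepsilon\in(0,1)$, one can compute a degraded $K$-receiver channel $W$ with rational transition probabilities such that:
\begin{enumerate}
\item If $G$ has a perfect entangled strategy, then $\cEA(W)\supseteq(1-\varepsilon)\cB(W)$. These rates are reached by a code of length one with zero error.
\item If $G$ has classical gap $\gamma$, then $\cC(W)\subseteq(1+\varepsilon)\cT(W)$.
\item If $G$ has entangled gap $\gamma$, then $\cEA(W)\subseteq(1+\varepsilon)\cT(W)$.
\end{enumerate}
For $K=2$, one can also compute a semi-deterministic channel with these three properties.
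\end{theorem}

\begin{corollary}\label{cor:gain}
For all $K\ge2$ and $\varepsilon\in(0,1)$, some degraded $K$-receiver channel satisfies:
\[ \cC(W)\subseteq(1+\varepsilon)\cT(W)\qquad\text{and}\qquad\cEA(W)\supseteq(1-\varepsilon)\cB(W)\supseteq(1-\varepsilon)\,\cC^{\mathrm{NS}}(W)\ . \]
Consequently, the least $\lambda$ such that $\cEA(W)\subseteq\lambda\,\cC(W)$ for all degraded $K$-receiver channels is exactly $K$. For semi-deterministic channels it is $2$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to the magic square game. Looking at the point $(1-\varepsilon)(C_1,\ldots,C_K)$ gives $\lambda\ge K\frac{1-\varepsilon}{1+\varepsilon}$, and~\eqref{eq:chain} gives $\lambda\le K$.
\end{proof}

\subsection{Construction of One Layer}
Fix $G$ and put $m:=2|V|$. Let $\cS$ be a finite set, whose elements will be the inputs of the layers serving the stronger receivers. We use one copy of the game for each function $g:\cS\to E$, and in that copy the element $s$ selects Alice's question $g(s)$. For $S\subseteq\cS$, define:
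\[ \cP(S):=\{(g,v)\in E^\cS\times V:\ g(s')\sim v\text{ for all }s'\in S\}\ . \]
If $(g,v)\in\cP(S)$, then someone who knows only that $s\in S$ knows that $v$ is a legitimate question for Bob in copy $g$.

\begin{definition}[Layer]
The layer over $\cS$ with integer parameters $t,j$ has inputs:
\[ x=\big(s,(a_g)_{g\in E^\cS},u\big)\ ,\qquad s\in\cS,\quad a_g\in A_{g(s)},\quad u\in\{0,1\}^j\ . \]
For a function $f$ on $\cS$, the \emph{view} of $x$ through $f$ is:
\[ w_f(x):=\Big(f(s),\ \big(\pi_{g(s),v}(a_g)\big)_{(g,v)\in\cP(S)}\Big)\ ,\qquad\text{where }S:=f^{-1}(f(s))\ . \]
The layer draws a uniform function $f:\cS\to[m]^t$ and a uniform function $\kappa$ from the range of $w_f$ to $\{0,1\}^j$. It outputs the \emph{seed} $\Theta:=(f,\kappa)$ together with:
\[ Z:=\big(f(s),\ \kappa(w_f(x))\oplus u\big)\ . \]
\end{definition}

The variable $Z$ ranges over a set of size $2^J$, with $J:=j+t\log m$. Consider a state of the input $X$ and a system $F$, and draw the seed independently of both. We measure the fraction of $Z$ that is known to $F$ by:
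\[ d(F):=1-\frac{H(Z|F,\Theta)}{J}\in[0,1]\ . \]
A perfect strategy lets the receiver reconstruct the whole view, and hence $u$, while learning almost nothing about $s$. The next proposition says that when the game has a gap, the only way to know $Z$ is essentially to know $s$. Here $s$ is regarded as a function of $x$.

\begin{proposition}\label{prop:layer}
From $G$, $\gamma$ and a rational $\eta\in(0,1)$, one can compute integers $t$, $j_0$, and $N(j)$ for each $j\ge j_0$, none of which depends on $\cS$, such that the following holds for all $j\ge j_0$. We have $j\ge(1-\eta)J$. If $G$ has entangled gap $\gamma$, then every state of $(X,F)$ satisfies:
\[ d(F)\le\Lambda_{N(j)}(s)+\eta\ . \]
If $G$ has classical gap $\gamma$, then this inequality holds for every classical $F$.
\end{proposition}

We postpone its proof to Section~\ref{sec:layer}.

\subsection{Capacity Regions of a Stack of Layers}
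Put $\eta:=\varepsilon/(10K)$ and take $t$, $j_0$ and $N(\cdot)$ from Proposition~\ref{prop:layer}. We first choose the lengths, starting from the weakest receiver. Write $J_k:=j_k+t\log m$ for $k\ge2$, and $J_1:=j_1$. Let $j_K:=j_0$, and for $k=K-1,\ldots,1$ choose $j_k\ge j_0$ with:
\begin{equation}\label{eq:lengths}
\eta j_k\ge\sum_{l>k}J_l\qquad\text{and}\qquad\eta j_k\ge1+\log\frac{64N(j_{k+1})}{\eta^2}\ .
\end{equation}
We then build the alphabets, starting from the strongest receiver. This order is possible because $N(\cdot)$ does not depend on the alphabets. Layer $1$ is noiseless: its input set is $\cX_1:=\{0,1\}^{j_1}$, its seed is trivial, and $Z_1=u_1$ is its input. For $k\ge2$, layer $k$ is the layer over $\cS=\cX_{k-1}$ with parameters $t,j_k$, and $\cX_k$ is its input set.

The channel $W$ has input set $\cX_K$, so its input contains an input of every layer. The seeds are drawn independently, and:
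\[ Y_k:=(\Theta_l,Z_l)_{k\le l\le K}\ . \]
Since $Y_{k+1}$ is a function of $Y_k$, the channel is degraded. If the components $s$ and $(a_g)$ of layer $k$ are fixed in advance, then receiver $k$ can read $u_k$. Moreover, the seeds are independent of the input. With~\eqref{eq:lengths}, this gives:
\begin{equation}\label{eq:capacities}
(1-\eta)J_k\le j_k\le C_k\le\sum_{l\ge k}J_l\le(1+\eta)J_k\ .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are three parts: a code, a comparison of consecutive layers, and a converse. In the last two we assume that $G$ has entangled gap $\gamma$. For a classical gap and unassisted codes, all side information is classical and the same argument applies.

\begin{enumerate}
\item Suppose that $G$ has a perfect entangled strategy, with projective measurements without loss of generality. For each $k\ge2$ and each $g\in E^{\cX_{k-1}}$, the sender shares one copy of its state with receiver $k$. The messages are $u_k\in\{0,1\}^{j_k}$. The sender puts $x_1:=u_1$. For $k=2,\ldots,K$, she asks the question $g(x_{k-1})$ in copy $(k,g)$, obtains $a_g$, and puts $x_k:=(x_{k-1},(a_g)_g,u_k)$. She sends $x_K$.

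Receiver $1$ reads $u_1$. Receiver $k\ge2$ knows $f$ and $f(x_{k-1})$, and hence the set $S$. For each $(g,v)\in\cP(S)$, it performs Bob's measurement for $v$ on copy $(k,g)$. Given $a_g$, the outcome is $\pi_{g(x_{k-1}),v}(a_g)$ with certainty. In particular the measurement does not disturb the conditional state, so several questions $v$ can be asked on one copy. The receiver thus learns $w_f(x_k)$ and recovers $u_k$. By~\eqref{eq:capacities}, $j_k\ge\frac{1-\eta}{1+\eta}C_k\ge(1-\varepsilon)C_k$.

\item Write $d_k$ for the quantity $d$ of layer $k$. We claim that for every state of $(X,F)$ and every $k<K$:
\begin{equation}\label{eq:monotone}
d_{k+1}(F)\le d_k(F)+3\eta\ .
\end{equation}
Let $s$ be the input of layer $k$, $N:=N(j_{k+1})$ and $N':=64N/\eta^2$. For a fixed seed, $Z_k$ is a function of $s$. Whenever $Z_k$ is $\frac1{N'}$-hidden, so is $s$, and an $N$-list test for $s$ then has acceptance at most $\eta^2/64$. Proposition~\ref{prop:split} therefore gives $\Lambda_N(s)\le\Lambda_{N'}(Z_k)+\eta$. By the lower bound of Proposition~\ref{prop:entropy} and~\eqref{eq:lengths}, the average of $\Lambda_{N'}(Z_k)$ over the seed is at most $d_k(F)+\eta$. Combining this with Proposition~\ref{prop:layer} for layer $k+1$ proves~\eqref{eq:monotone}.

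\item Consider codes of rates $(R_k)$ with vanishing error. Let $Q$ be the joint share of all receivers, after the sender's measurement and before their own. The messages are independent of $Q$. For $i\in[n]$, define:
\[ F_{k,i}:=(Q,M_k,\ldots,M_K,Y_k^{i-1})\ ,\qquad F_{K+1,i}:=Q\ . \]
By Fano's inequality, data processing and the chain rule:
\[ nR_k-o(n)\le I(M_k;Y_k^n|Q,M_{k+1},\ldots,M_K)\le\sum_{i=1}^n\big[H(Y_{k,i}|F_{k+1,i})-H(Y_{k,i}|F_{k,i})\big]\ , \]
where the second step uses that $Y_{k+1}^{i-1}$ is a function of $Y_k^{i-1}$. Let $F$ be either conditioning system. The seeds at time $i$ are independent of the pair formed by $F$ and the $i$-th input. Hence, evaluating $d_k$ on this pair and using~\eqref{eq:lengths}:
\[ 0\le H(Y_{k,i}|F)-H(\Theta_k,\ldots,\Theta_K)-J_k\big(1-d_k(F)\big)\le\sum_{l>k}J_l\le\eta J_k\ . \]
It follows that:
\[ \frac{R_k}{J_k}\le\frac1n\sum_{i=1}^n\big[d_k(F_{k,i})-d_k(F_{k+1,i})\big]+\eta+o(1)\ . \]
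For each $i$, the sum of the brackets over $k$ equals:
\[ d_1(F_{1,i})-d_K(F_{K+1,i})+\sum_{k<K}\big[d_{k+1}(F_{k+1,i})-d_k(F_{k+1,i})\big]\ , \]
which is at most $1+3K\eta$ by~\eqref{eq:monotone}. With~\eqref{eq:capacities}, we conclude that:
\begin{equation}\label{eq:converse}
\sum_k\frac{R_k}{C_k}\le\sum_k\frac{R_k}{j_k}\le\frac{1+4K\eta}{1-\eta}\le1+\varepsilon\ .
\end{equation}
\end{enumerate}

For the semi-deterministic channel, take $K=2$ and give receiver $1$ only $Z_1=u_1$, so that $C_1=j_1$. The code still works. The capacity regions can only shrink, so~\eqref{eq:converse} still holds.
\end{proof}

\section{Analysis of One Layer}\label{sec:layer}
Throughout this section, we assume either that $G$ has entangled gap $\gamma$, or that it has classical gap $\gamma$ and all statements have their classical reading. The constants are chosen by the same explicit rules in both cases, and none depends on $\cS$. We first show that when $s$ is hidden, the view through a single function $h:\cS\to[m]$ escapes a list test with constant probability. We then amplify this constant, and finally pass to entropies.

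\subsection{From List Tests to Strategies}
Put $p:=1/(m^2|E|)$. Choose a rational $\delta\in(0,\frac14]$ so small that:
\begin{equation}\label{eq:delta}
\frac{2\delta'}p+\sqrt{2\delta}<\gamma\ ,\qquad\text{where }\delta':=2\delta+2h_2(2\delta)+4\delta\log|B|\ ,
\end{equation}
and put $c:=\delta p/(13|V|+|E|)$. It is essential that $c$ does not depend on the list size in the next statement.

\begin{proposition}\label{prop:core}
For every $N$ one can compute $\beta>0$ such that every state in which $s$ is $\beta$-hidden satisfies $\Ex_h\Lambda_N(w_h)\le1-c$, where $h:\cS\to[m]$ is uniform.
\end{proposition}
\begin{proof}
Let $q:=\lceil N/c\rceil$, let $n\ge\log(mq)/c$ be an integer, and put $\beta:=c^2(mq)^{-n}$. Suppose that some $N$-list tests $(T^h_y)_y$ have average acceptance greater than $1-c$. We construct a strategy that contradicts the gap.

\emph{Short labels.} Let $\theta=(h,\lambda)$, where $\lambda$ is a uniform function from the range of $w_h$ to $[q]$. We call $\theta$ a key, and $L:=(h(s),\lambda(w_h(x)))$ its label. Given $\theta$ and $L$, decode $w_h(x)$ by the square-root measurement on $F$ built from those $T^h_y$ for which $\lambda(y)$ agrees with the label. The wrong candidates sum to an operator whose mean over $\lambda$ is at most $(N/q)\id$. By~\eqref{eq:HN}, the average error of this decoder is at most $2c+4N/q\le6c$.

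\emph{Conditioning.} Take independent keys $\theta_1,\theta_2,\ldots$ with labels $L_1,L_2,\ldots$, and let $F_i$ consist of $F$ and the first $i$ keys and labels. The numbers $H_i:=H(L_{i+1}|F_i,\theta_{i+1})$ lie in $[0,\log(mq)]$, and:
\[ H_i-H_{i+1}=I(L_{i+1};L_{i+2}|F_i,\theta_{i+1},\theta_{i+2})\ . \]
So this difference is at most $c$ for some $0\le i<n$. From now on, we replace $F$ by $F_i$ and call the new state $\rho$. The added keys are independent of $(X,F)$ and the added labels take at most $(mq)^n$ values, so $s$ is $c^2$-hidden in $\rho$. For two fresh independent keys, $I(L;L'|F,\theta,\theta')\le c$.

For fixed keys $\theta,\theta'$, let $\cA$ be the event $h(s)=h'(s)=1$, and define:
\[ \mathrm{cost}(\theta,\theta'):=\Pb(\cA)\Big[I(L;L'|F,\cA)+\Pb(\text{decoder $\theta$ errs}\,|\,\cA)+\Pb(\text{decoder $\theta'$ errs}\,|\,\cA)\Big]\ , \]
where each decoder is run on its own. Since $h(s)$ is part of $L$ and $h'(s)$ is part of $L'$, conditioning on them cannot increase $I(L;L'|F)$. Thus the mean cost of two independent keys is at most $13c$.

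\emph{Planting a copy of the game.} We sample jointly a function $g\in E^\cS$, sets $D_e\subseteq\cS$ for $e\in E$, and functions $h_v,h'_v:\cS\to[m]$ for $v\in V$. Independently for each $s\in\cS$, choose one of the following cases.
\begin{itemize}
\item For each $e$, with probability $p$: put $s$ in $D_e$, set $g(s):=e$, and set $h_v(s)=h'_v(s)=1$ for all neighbors $v$ of $e$.
\item For each $v$, with respective probabilities $\frac1{m^2}-p\deg(v)$, $\frac1m-\frac1{m^2}$ and $\frac1m-\frac1{m^2}$: set to $1$ both of $h_v(s),h'_v(s)$, only the first, or only the second. Let $g(s)$ be a neighbor of $v$.
\item With the remaining probability: let $g(s)$ be arbitrary.
\end{itemize}
The listed probabilities are nonnegative and sum to at most $\frac1{m^2}+|V|(\frac2m-\frac1{m^2})\le1$. All values $h_v(s),h'_v(s)$ that were not set to $1$ are drawn independently and uniformly from $\{2,\ldots,m\}$. Complete these functions to keys $\theta_v,\theta'_v$ with independent uniform functions $\lambda$.

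For each $v$, the pair $(\theta_v,\theta'_v)$ has the law of two independent keys. Each $D_e$ contains the elements of $\cS$ independently with probability $p$. Write $\rho(D)$ for the sum of the $\rho_x$ with $s\in D$. By Proposition~\ref{prop:hash}, $\Ex\|\rho(D_e)-p\rho_F\|_1\le c$. We can therefore fix an outcome with:
\begin{equation}\label{eq:planted}
\sum_v\mathrm{cost}(\theta_v,\theta'_v)+\sum_e\|\rho(D_e)-p\rho_F\|_1\le(13|V|+|E|)c=\delta p\ .
\end{equation}
In particular, $\Pb(s\in D_e)\ge p/2$. Let $\cA_v$ be the event $h_v(s)=h'_v(s)=1$. It contains the event $s\in D_e$ whenever $e\sim v$, so $\Pb(\cA_v)\ge p/2$ too.

\emph{Bob's measurements.} By construction, $g(s')\sim v$ whenever $h_v(s')=1$ or $h'_v(s')=1$. Hence, on $\cA_v$, the value $b_v:=\pi_{g(s),v}(a_g)$ is a coordinate of both views $w_{h_v}(x)$ and $w_{h'_v}(x)$. Condition on $\cA_v$, and let $L,L'$ be the labels of $\theta_v,\theta'_v$. By~\eqref{eq:planted}, $I(L;L'|F)$ and both decoding errors are at most $2\delta$. We have $I(b_v;L|F)\le I(L';L|F)+H(b_v|F,L')$, so Fano's inequality gives:
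\[ H(b_v|F)\le H(b_v|F,L)+H(b_v|F,L')+I(L;L'|F)\le\delta'\ . \]
Thus some measurement of $F$ alone, depending only on $v$, guesses $b_v$ with error at most $1-2^{-\delta'}\le\delta'$ given $\cA_v$. For $e\sim v$, its error given $s\in D_e$ is at most $2\delta'/p$. Bob uses this measurement on question $v$.

\emph{Alice's measurements.} Let $(\rho^e_a)_{a\in A_e}$ be the state of $(a_g,F)$ given $s\in D_e$, and let $\rho^e:=\sum_a\rho^e_a$. By~\eqref{eq:planted}, $\frac12\|\rho^e-\rho_F\|_1\le\delta$. The players share a purification $\Psi$ of $\rho_F$, with Bob holding $F$. By Uhlmann's theorem and the Fuchs--van de Graaf inequalities, $\rho^e$ has a purification within trace distance $\sqrt{2\delta}$ of $\Psi$. On that purification, some measurement of Alice's system produces the ensemble $(\rho^e_a)_a$, and she uses it on question $e$. In the classical reading, the players instead share a sample of $\rho_F$, and Alice draws $a$ from its conditional law given that sample and $s\in D_e$.

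In both cases, the joint state of Alice's answer and $F$ is within trace distance $\sqrt{2\delta}$ of $(\rho^e_a)_a$. So the players lose on each pair $e\sim v$ with probability at most $2\delta'/p+\sqrt{2\delta}$. By~\eqref{eq:delta}, this contradicts the gap.
\end{proof}

\subsection{Amplification}
\begin{proposition}\label{prop:amplify}
For every $\zeta\in(0,1)$ one can compute $t$, and then for every $N$ a number $\beta>0$, such that every ensemble $\omega$ of mass at most $1$ in which $s$ is $\beta$-hidden satisfies $\Ex_f\Lambda_N(w_f)\le\zeta$, where $f:\cS\to[m]^t$ is uniform.
\end{proposition}
\begin{proof}
Choose integers $r$ with $(1-c)^r\le\zeta/4$ and $t\ge16r^2/\zeta$. Let $(T^f_y)_y$ be $N$-list tests, and write $f=(f_1,\ldots,f_t)$. Since $S\mapsto\cP(S)$ reverses inclusions, a view $y'$ through $f$ determines the view $y'|_i$ through $f_i$. For $h:\cS\to[m]$ and a view $y$ through $h$, define:
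\[ U^h_y:=\sum_{i=1}^t\Ex\Big[\sum_{y':\,y'|_i=y}T^f_{y'}\ \Big|\ f_i=h\Big]\ , \]
and let $P^h_y$ be the spectral projector of $U^h_y$ on $[\frac1t,\infty)$. We have $\sum_yU^h_y\le tN\id$ and $P^h_y\le tU^h_y$. So $(P^h_y)_y$ is a $t^2N$-list test for $w_h$.

Fix $x$ and abbreviate $T^f:=T^f_{w_f(x)}$ and $P^h:=P^h_{w_h(x)}$. Put $\bar T_x:=\Ex_fT^f$ and $\bar P_x:=\Ex_hP^h$. Since $\Ex[T^f|f_i=h]\le U^h_{w_h(x)}$, we have:
\begin{equation}\label{eq:annihilate}
(\id-P^h)\,\Ex[T^f|f_i=h]\,(\id-P^h)\le\tfrac1t\id\ .
\end{equation}
For a unit vector $\chi$, write:
\[ (\id-\bar P_x)\chi=\frac1t\sum_i(\id-P^{f_i})\chi+\frac1t\sum_i(P^{f_i}-\bar P_x)\chi\ , \]
and measure $f$-dependent vectors with the seminorm $(\Ex_f\|\sqrt{T^f}\,\cdot\,\|^2)^{1/2}$. The first average has seminorm at most $t^{-1/2}$ by~\eqref{eq:annihilate}. So does the second, because its terms are independent and centered with second moment at most $1$, and $T^f\le\id$. Hence $\|\bar T_x^{1/2}(\id-\bar P_x)\|\le2/\sqrt t$ in operator norm, and by telescoping:
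\[ \big\|\bar T_x^{1/2}(\id-\bar P_x^{\,r})\big\|\le2r/\sqrt t\le\sqrt\zeta/2\ . \]
Define ensembles $\omega^{(i)}_x:=\bar P_x^{\,i}\,\omega_x\bar P_x^{\,i}$. The triangle inequality now gives:
\[ \Big(\sum_x\tr\omega_x\bar T_x\Big)^{1/2}\le|\omega^{(r)}|^{1/2}+\sqrt\zeta/2\ , \]
so it suffices to prove that $|\omega^{(r)}|\le\zeta/4$.

For $\tau\ge0$, convexity gives $\bar P_x\tau\bar P_x\le\Ex_hP^h\tau P^h\le\Phi(\tau)$, where $\Phi(\tau):=\Ex_h\sum_yP^h_y\tau P^h_y$. The positive linear map $\Phi$ does not depend on $x$, and $\tr\Phi(\tau)\le t^2N\tr\tau$. By induction, $s$ is $(t^2N)^i\beta$-hidden in $\omega^{(i)}$. Let $\beta_0$ be given by Proposition~\ref{prop:core} for the list size $t^2N$, and take $\beta:=\frac\zeta4(t^2N)^{-r}\beta_0$. Whenever $i<r$ and $|\omega^{(i)}|\ge\zeta/4$, that proposition applies to $\omega^{(i)}/|\omega^{(i)}|$ and yields:
\[ |\omega^{(i+1)}|\le\sum_x\tr\omega^{(i)}_x\bar P_x\le(1-c)|\omega^{(i)}|\ . \]
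The masses are nonincreasing in any case, so $|\omega^{(r)}|\le\zeta/4$.
\end{proof}

\subsection{The Entropy Inequality}
\begin{proof}[Proof of Proposition~\ref{prop:layer}]
Put $\zeta:=(\eta/44)^2$, take $t$ from Proposition~\ref{prop:amplify}, and choose $j_0$ with:
\begin{equation}\label{eq:j0}
t\log m+2\log(1/\zeta)+2\le\eta j_0/2\ .
\end{equation}
Let $j\ge j_0$. Then $j\ge(1-\eta)J$, and $N_0:=\zeta2^j$ is at least $1$. Put $N_1:=4^J/\zeta^2$ and $N(j):=\lceil1/\beta\rceil$, where $\beta$ is given by Proposition~\ref{prop:amplify} for the list size $N_1$. Fix a state of $(X,F)$.

We first pass from $Z$ to the view. Fix $f$, and for each $\kappa$ take an $N_0$-list test for $Z$ that is optimal on our state. Let $\omega$ be any ensemble of mass at most $1$ in which $w_f$ is $\frac1{N_1}$-hidden. Let $\omega_{w,u}$ be the sum of the $\omega_x$ with view $w$ and last component $u$. For $z\in[m]^t$ and $y\in\{0,1\}^j$, we have:
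\[ \omega^Z_{(z,y)}=\sum_{w\text{ starting with }z}\ \sum_u\ [\kappa(w)\oplus u=y]\ \omega_{w,u}\ . \]
The indicators in this sum have mean $2^{-j}$. They are independent for different $w$, and mutually exclusive for equal $w$. By Proposition~\ref{prop:hash}, $\omega^Z_{(z,y)}$ differs from $2^{-j}\sum_{x:f(s)=z}\omega_x$ by at most $N_1^{-1/2}$ in expected trace norm. So the acceptance of our tests on $\omega$, averaged over $\kappa$, is at most $2^{-j}N_0+2^JN_1^{-1/2}=2\zeta$. Apply Proposition~\ref{prop:split}, with $T_x$ the average over $\kappa$ of the test operator for $Z(x)$. This gives:
\[ \Ex_\kappa\Lambda_{N_0}(Z)\le\Lambda_{N_1}(w_f)+8\sqrt{2\zeta}\ . \]

We then pass from the view to $s$. Take optimal $N_1$-list tests for the functions $w_f$ and average them over $f$ in the same way. Proposition~\ref{prop:amplify} supplies the hypothesis of Proposition~\ref{prop:split}, so:
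\[ \Ex_f\Lambda_{N_1}(w_f)\le\Lambda_{N(j)}(s)+8\sqrt\zeta\ . \]

Finally, we apply the upper bound of Proposition~\ref{prop:entropy} to $Z$ with list size $N_0$, and average over the seed:
\[ J\,d(F)\le J\big(\Lambda_{N(j)}(s)+22\sqrt\zeta\big)+t\log m+2\log(1/\zeta)+2\ . \]
By~\eqref{eq:j0} and the choice of $\zeta$, the right-hand side is at most $J(\Lambda_{N(j)}(s)+\eta)$.
\end{proof}

\section{Hardness of Approximation for the Entanglement-Assisted Region}\label{sec:hard}
Consider the normalized sum rate:
\[ \nu(W):=\max_{R\in\cEA(W)}\sum_kR_k/C_k\ . \]
By~\eqref{eq:chain}, it lies in $[1,K]$, so time division approximates it with ratio $1/K$. We show that nothing does better.

\subsection{Reduction from the Halting Problem}
\begin{theorem}\label{thm:hard}
Fix $K\ge2$ and a rational $\varepsilon\in(0,\frac13)$. From a Turing machine, one can compute a degraded $K$-receiver channel $W$, with rational transition probabilities and with $\cC(W)\subseteq(1+\varepsilon)\cT(W)$, such that:
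\begin{enumerate}
\item if the machine halts, then $\cEA(W)\supseteq(1-\varepsilon)\cB(W)$;
\item if it does not halt, then $\cEA(W)\subseteq(1+\varepsilon)\cT(W)\subseteq(1+\varepsilon)\cC(W)$.
\end{enumerate}
For $K=2$, the channel can be taken semi-deterministic instead of degraded.
\end{theorem}

\begin{corollary}\label{cor:hard}
Let $K\ge2$ and $\alpha>1/K$. No algorithm returns a number in $[\alpha\nu(W),\nu(W)]$ for every degraded $K$-receiver channel $W$ with rational transition probabilities. For $K=2$, the same holds for semi-deterministic channels.
\end{corollary}
\begin{proof}
Take $\varepsilon$ with $\alpha(1-\varepsilon)K>1+\varepsilon$. The algorithm would separate the two cases of Theorem~\ref{thm:hard}.
\end{proof}

In particular, $\cEA(W)$ cannot be described in the style of Proposition~\ref{prop:BG} by an optimization over auxiliary systems, classical or quantum, of computably bounded size.

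The reduction starts from the following form of $\mathrm{MIP}^*=\mathrm{RE}$. Its first case says that the game has a perfect oracularizable synchronous strategy; see also~\cite[Section 3]{MS}.

\begin{proposition}[\cite{JNVWY}]\label{prop:mip}
From a Turing machine, one can compute a two-player game with a finite question set $V$, a finite answer set $B$ and a question distribution $\mu$ on $V\times V$, with the following properties. If the machine halts, there are finite-dimensional projective measurements $(P^v_b)_{b\in B}$ such that, for all $(v,v')$ in the support of $\mu$, the projectors $P^v_b$ and $P^{v'}_{b'}$ commute, and their product is zero when $(b,b')$ is rejected. If the machine does not halt, every entangled strategy wins with probability at most $1/2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We apply the standard oracularization, used for instance in~\cite{TV}, and include its analysis for completeness. Let $E$ be the support of $\mu$, and discard the questions of $V$ that are never asked. The neighbors of $e=(v,v')$ are $v$ and $v'$. The set $A_e$ consists of the accepted pairs of answers, with equal entries if $v=v'$, and the maps $\pi$ are the coordinate projections. If some $A_e$ is empty, then the machine does not halt. In that case we use instead a fixed game with entangled gap $1/2$, in which two questions of Alice force different answers to one question of Bob.

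If the machine halts, the players share a maximally entangled state. Alice measures $(P^v_bP^{v'}_{b'})_{b,b'}$ and Bob measures the transposed projectors. This strategy is perfect.

Conversely, suppose that a strategy loses on every pair with probability less than $\gamma:=1/30$. We may assume that its state $\Psi$ is pure and its measurements are projective. Let $\mathsf{A}^{e,v}_b$ be Alice's projector for the event $\pi_{e,v}(a)=b$, and let $\mathsf{B}^v_b$ be Bob's projector. Then $\sum_b\|(\mathsf{A}^{e,v}_b-\mathsf{B}^v_b)\Psi\|^2<2\gamma$. Hence $\sum_b\|(\mathsf{A}^{e,v}_b-\mathsf{A}^{e',v}_b)\Psi\|^2<8\gamma$ for any two neighbors $e,e'$ of $v$. Fix a neighbor $e_v$ of each $v$. In the original game, let Alice answer $v$ with $\mathsf{A}^{e_v,v}$ and let Bob answer $v'$ with $\mathsf{B}^{v'}$. On the questions $e=(v,v')$, they would lose with probability less than $\gamma$ if Alice used $\mathsf{A}^{e,v}$. By the triangle inequality, they actually lose with probability less than $(\sqrt\gamma+\sqrt{8\gamma})^2<1/2$. So if the machine does not halt, the projection game has entangled gap $1/30$.

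Let $G$ be the disjoint union of this game and the magic square game. It always has classical gap $1/30$. It has a perfect entangled strategy if the machine halts, and entangled gap $1/30$ otherwise. Theorem~\ref{thm:main} concludes the proof.
\end{proof}

\subsection{Limitations of the Construction}
The channels of Theorem~\ref{thm:main} have very large alphabets, and their code uses a very large number of noiseless entangled states. They identify the extremal behavior of the class, whereas Theorem~\ref{thm:small} is the example of practical size. Their capacities also decrease quickly from one receiver to the next. Some such decrease is unavoidable. Sato's bound holds under non-signaling assistance~\cite{YJns} and gives $R_k+R_{k+1}\le C_k$ on a degraded channel, so the inclusion $\cEA(W)\supseteq(1-\varepsilon)\cB(W)$ forces $C_{k+1}\le\frac{\varepsilon}{1-\varepsilon}C_k$. For the same reason, entanglement never increases the unweighted sum capacity of a degraded channel.

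\section{Conclusion}
Superposition coding stops being optimal on degraded broadcast channels once the parties share entanglement. The assisted region can be almost the whole box of point-to-point capacities on a channel where unassisted codes barely improve on time division. No algorithm can tell such channels from those on which entanglement is almost useless. The same holds for semi-deterministic channels, so the equality of regions found in~\cite{FF} for deterministic channels fails by the largest possible factor in both classes proposed there.

In all our degraded examples, the strong receiver sees only part of the input. It remains open whether entanglement can help when $Y_1=X$, a case related to the comparison of quantum and classical auxiliary variables in~\cite{BeigiGohari}. It would also be interesting to know how large the alphabets must be for the gain to approach $K$.

\end{document}
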